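\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{{\rm E}}
\newcommand{\disc}{{\rm disc}}
\newcommand{\T}{{\cal T}}
\def\endpf{\hfill\vrule height6pt width7pt depth1pt\bigskip}

\begin{document}
\title{Hypergraph quasi-randomness is determined, with linear error, by the distribution of
copies of a fixed hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $1\le \ell<k$ and a nonempty $k$-uniform hypergraph $F$ on $h$ vertices in which any two
edges share at most $\ell$ vertices. Suppose that in an $n$-vertex $k$-uniform hypergraph $G$,
every $\ell$-uniform hypergraph of one prescribed density supports the expected number of
copies of $F$, up to an error of $\delta n^h$. We prove that the discrepancy of $G$ with
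respect to all $\ell$-uniform hypergraphs is then $O(\delta+1/n)$. The dependence on $\delta$
is optimal. This settles the hypergraph version of a problem of Simonovits and S\'os, in the
linear form conjectured for graphs by Conlon, Fox, and Sudakov. The method also gives a
polynomial bound for induced copies of a graph, where a linear bound is false.
\end{abstract}

\section{Introduction}

Which statistics of a large graph or hypergraph certify that its edges are spread as in a
random one, and how accurately must these statistics be known? The first half of this question
goes back to Thomason \cite{Th} and to Chung, Graham, and Wilson \cite{CGW}, whose work
created the theory of quasi-random graphs. This paper concerns the second half.

The total number of copies of one fixed graph does not certify quasi-randomness. Simonovits
and S\'os discovered that the numbers of copies inside all vertex subsets do. For graphs $F,G$
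and a set $U\subseteq V(G)$, let $F[U]$ be the number of injections of $V(F)$ into $U$ that
send every edge of $F$ to an edge of $G$.

\begin{theo}[Simonovits and S\'os \cite{SS1}]
\label{t-ss}
Fix a graph $F$ with $h$ vertices and $r>0$ edges, and fix $0<p<1$. For every $\epsilon>0$
there is a $\delta>0$ such that the following holds for large $n$. If an $n$-vertex graph
satisfies $|F[U]-p^r|U|^h|\le\delta n^h$ for all $U$, then every $U$ spans
$\frac12p|U|^2\pm\epsilon n^2$ edges.
\end{theo}

Shapira \cite{Sh} showed that sets of size $n/(h+1)$ suffice. Yuster \cite{Yu} showed that
sets of size $\alpha n$ suffice for any fixed $0<\alpha<1$. His idea was to add a random set
to a given one, observe that the expected count is a polynomial in the size of the random set,
and interpolate.

The original proof of Theorem \ref{t-ss} uses the regularity lemma, and gives a value of
$1/\delta$ that is of tower type in $1/\epsilon$. Simonovits and S\'os asked for a proof that
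avoids this. Conlon, Fox, and Sudakov \cite{CFS} found one with polynomial dependence. They
obtained linear dependence for cliques, and conjectured it for every $F$. He \cite{He} proved
a linear bound under the stronger hypothesis that each vertex of $F$ may be confined to its
own set, and the conjecture itself was recently proved by Yue \cite{Yue}.

For $k$-uniform hypergraphs ({\em $k$-graphs}, which we identify with their edge sets) there
is a hierarchy of notions of quasi-randomness \cite{Ch,LM}. Let $1\le\ell<k$ and let $G$ be a
$k$-graph on a set $V$ of $n$ vertices. For an $\ell$-graph $\Gamma$ on $V$, let $K_k(\Gamma)$
consist of the $k$-sets all of whose $\ell$-subsets are in $\Gamma$. Put
$$
\disc_\ell(G,p)=\frac1{n^k}\max_\Gamma\Big|\,|G\cap K_k(\Gamma)|-p\,|K_k(\Gamma)|\,\Big|\,.
$$
Having small $\disc_1$ is {\em weak} quasi-randomness \cite{CHPS}. Having small $\disc_{k-1}$
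is the {\em strong} quasi-randomness of Chung and Graham \cite{CG} and of Kohayakawa, R\"odl,
and Skokan \cite{KRS}. Call a $k$-graph {\em $\ell$-linear} if any two of its edges share at
most $\ell$ vertices. Small $\disc_\ell$ guarantees the correct count of every $\ell$-linear
$k$-graph. Note that all $k$-graphs are $(k-1)$-linear.

Analogues of Theorem \ref{t-ss} are known at both ends of the hierarchy. Conlon, H\`an,
Person, and Schacht \cite{CHPS} proved one for weak quasi-randomness. Answering a question of
theirs, Dellamonica and R\"odl \cite{DR} proved one for strong quasi-randomness. Both results
are qualitative. The problem of Simonovits and S\'os and the conjecture of Conlon, Fox, and
Sudakov were stated for graphs, but they apply equally to these theorems. As far as we know,
not even a polynomial dependence has been proved for general $F$ in any uniformity $k\ge3$.

We prove linear dependence for all $k$, all $\ell$, and all $\ell$-linear $F$. As in Yuster's
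theorem, tests of a single size suffice. To state the result, let $F$ be a $k$-graph on
$[h]=\{1,\ldots,h\}$ with $r>0$ edges. A {\em frame} of $F$ is an $\ell$-graph ${\cal S}$ on
$[h]$, without isolated vertices, that contains every $\ell$-subset of every edge of $F$. For
an $\ell$-graph $\Gamma$ on $V$, let $N(\Gamma)$ be the number of injections $[h]\to V$ that
map ${\cal S}$ into $\Gamma$. Let $F[\Gamma]$ be the number of these that also map $F$ into
$G$.

\begin{definition}[${\cal P}_{F,\alpha}(\delta)$]
Given $F$, a frame ${\cal S}$, and $p$, we say that $G$ satisfies
${\cal P}_{F,\alpha}(\delta)$ if
$$
|F[\Gamma]-p^rN(\Gamma)|\le\delta n^h
$$
for every $\ell$-graph $\Gamma$ on $V$ with exactly $\lfloor\alpha\binom n\ell\rfloor$ edges.
\end{definition}

For $\ell=1$ the frame is unique, $\Gamma$ is a set of $\lfloor\alpha n\rfloor$ vertices, and
$F[\Gamma]$ counts the copies of $F$ inside it. For $\ell>1$, frames cover both natural
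conventions. One may count the copies of $F$ in $G\cap K_k(\Gamma)$, or only those copies
whose whole vertex set is a clique of $\Gamma$. Our main result is the following.

\begin{theo}
\label{t-main}
Fix $1\le\ell<k$, an $\ell$-linear $k$-graph $F$ with at least one edge, a frame of $F$, and
reals $0<p\le1$ and $0<\alpha<1$. There is a constant $C$ such that for all $n$ and all
$\delta\ge0$, every $n$-vertex $k$-graph $G$ satisfying ${\cal P}_{F,\alpha}(\delta)$ has
$$
\disc_\ell(G,p)\le C(\delta+1/n)\,.
$$
Conversely, every $G$ satisfies ${\cal P}_{F,\alpha}(\delta)$ with
$\delta=C(\disc_\ell(G,p)+1/n)$.
\end{theo}

The converse is the standard counting lemma, and it shows that the linear dependence cannot be
improved. The case $k=2$ contains the theorem of Yue, and our proof uses neither \cite{He} nor
\cite{Yue}. We do use a regularity-type decomposition, but only at a precision independent of
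$\delta$. It makes $C$ very large and has no other cost.

The method also applies to induced copies. Let $H$ be a graph with $h\ge2$ vertices and $r$
edges, and let $H^*[U]$ be the number of labeled induced copies of $H$ inside $U$. Put
$b(x)=x^r(1-x)^{\binom h2-r}$. For $0<p<1$, the set $Z=\{q\in[0,1]:b(q)=b(p)\}$ has at most
two elements, and induced counts of $H$ cannot tell them apart. Call $H$ {\em induced-forcing
at $p$} if for every $\epsilon>0$ there are $\delta_0>0$ and $n_0$ with the following
property. Every graph $G$ on $n\ge n_0$ vertices with $|H^*[U]-b(p)|U|^h|\le\delta_0n^h$ for
all $U$ has $\disc_1(G,q)\le\epsilon$ for some $q\in Z$. Using the regularity lemma,
Simonovits and S\'os \cite{SS2} proved that regular graphs are induced-forcing at every $p$;
see also \cite{Ja}. We show that, with one density excluded, any such qualitative statement
implies a polynomial one.

\begin{theo}
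\label{t-ind}
Fix $0<\alpha<1$, and let $H$ be induced-forcing at $p$, where $p\ne r/\binom h2$. There is a
constant $C$ such that if an $n$-vertex graph $G$ satisfies
$|H^*[U]-b(p)|U|^h|\le\delta n^h$ for all $U$ of size $\lfloor\alpha n\rfloor$, then
$$
\min_{q\in Z}\disc_1(G,q)\le C(\delta+1/n)^{1/h}\,.
$$
If $H$ is regular, and neither complete nor empty, then $1/h$ cannot be replaced by any number
larger than $1/2$.
\end{theo}

We do not determine the best exponent in Theorem \ref{t-ind}, and our argument does not cover
$p=r/\binom h2$.

\section{Proof of the main result}

In this section $k,\ell,F,{\cal S},p,\alpha$ are as in Theorem \ref{t-main}. Constants $C$,
and those implicit in $O(\cdot)$, depend only on these data. Constants $C_\epsilon$ may also
depend on $\epsilon$. Both may change from line to line. By increasing $C$ we may assume that
$n$ is large. Unless stated otherwise, expectations are over independent uniform vertices
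$x_i\in V$, and $x_I=(x_i)_{i\in I}$.

We regard $G$ as a symmetric function $V^k\to\{0,1\}$, equal to zero on tuples with a repeated
vertex, and we put $f=G-p$. For a $k$-graph $D$ on $[h]$ write $f^D=\prod_{e\in D}f(x_e)$.

For a finite index set $I$, a {\em simple test} on $V^I$ is a product $\prod_Sg_S(x_S)$ over
the sets $S\subseteq I$ with $|S|\le\ell$, where each $g_S$ takes values in $[-1,1]$. Let
$\T_I$ be the convex hull of the simple tests, and call its members {\em tests}. Tests remain
tests under multiplication, change of sign, fixing of variables, and averaging over variables.
If $|I|\le\ell$, then $\T_I$ contains every function $V^I\to[-1,1]$. For a function $g$ on
$V^I$ put
$$
\|g\|=\max_{T\in\T_I}|\E[gT]|\,.
$$
We shall repeatedly use the following observation.
\begin{itemize}
\item[$(*)$] If $D$ is $\ell$-linear, $e\in D$, and $T\in\T_{[h]}$, then fixing all variables
outside $e$ turns $Tf^{D\setminus\{e\}}$ into a member of $\T_e$.
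\end{itemize}
Indeed, every other edge of $D$ retains at most $\ell$ free variables. Theorem \ref{t-main}
reduces to the following lemma.

\begin{lemma}
\label{l-main}
If $G$ satisfies ${\cal P}_{F,\alpha}(\delta)$, then $\|f\|\le C(\delta+1/n)$.
\end{lemma}

To see this, use the tests $\prod_{S\in\binom{[k]}\ell}\Gamma(x_S)$. They give
$\disc_\ell(G,p)\le\|f\|+O(1/n)$, and hence the first assertion of the theorem. For the
converse, apply the lemma with a single edge in place of $F$. This gives
\begin{equation}
\label{e-norm}
\|f\|\le C(\disc_\ell(G,p)+1/n)\,.
\end{equation}
Now $\prod_{e\in F}G(x_e)-p^r=\sum_{\emptyset\ne D\subseteq F}p^{r-|D|}f^D$, and
$\|f^D\|\le\|f\|$ by $(*)$. Testing against $\prod_{S\in{\cal S}}\Gamma(x_S)$ gives
$|F[\Gamma]-p^rN(\Gamma)|\le(2^r\|f\|+O(1/n))n^h$, as required.

The plan for Lemma \ref{l-main} is to expand the count of $F$ in powers of $f$. The linear
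terms control $\|f\|$. For the other terms the bound $\|f^D\|\le\|f\|$ is too weak, and we
shall improve it to $\epsilon\|f\|+C_\epsilon(\delta+1/n)$.

We first remove the restriction on the size of $\Gamma$. The next lemma is the interpolation
argument of \cite{Yu}, written for an arbitrary polynomial. We identify sets with their
indicator vectors and write $(y)_j=y(y-1)\cdots(y-j+1)$.

\begin{lemma}
\label{l-size}
Let $P$ be a homogeneous multilinear polynomial of degree $s\ge1$ in $M$ variables, where $M$
is large in terms of $s$ and $\alpha$. If $|P(U)|\le\beta$ for all sets $U$ of size
$m=\lfloor\alpha M\rfloor$, then $|P|\le C(s,\alpha)\beta$ on $[0,1]^M$.
\end{lemma}
{\bf Proof:}\,
By multilinearity it suffices to bound $P(U)$ for every set $U$. Let $u=|U|$. If $u\ge m$,
the average of $P$ over the $m$-subsets of $U$ is $P(U)(m)_s/(u)_s$. Hence
$|P(U)|\le(2/\alpha)^s\beta$.

Suppose that $u<m$. Let $w_j$ be the sum of the coefficients of the monomials with exactly $j$
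variables outside $U$, so that $w_0=P(U)$. For a uniformly random $y$-subset $Y$ of the
complement of $U$,
$$
\E[P(U\cup Y)]=\sum_{j=0}^sw_j\frac{(y)_j}{(M-u)_j}\,.
$$
The right-hand side is a polynomial in $y$ of degree at most $s$, with value $w_0$ at $0$. Put
$d=\lfloor(M-m)/s\rfloor\ge(1-\alpha)M/(2s)$. By the first case, this polynomial has absolute
value at most $(2/\alpha)^s\beta$ at the points $m-u+id$, $i=0,\ldots,s$, all of which lie in
$[0,M-u]$. Lagrange interpolation gives $|w_0|\le(s+1)(M/d)^s(2/\alpha)^s\beta$.
\endpf

Let ${\cal F}$ be the set of images of $F$ under the automorphisms of ${\cal S}$, and let
${\cal E}$ be the set of all edges of members of ${\cal F}$. Call a test {\em admissible} if
it has the form $\prod_{e\in{\cal E}}T_e(x_e)$ with $T_e\in\T_e$. Every $\ell$-subset of a
member of ${\cal E}$ lies in ${\cal S}$. Hence an admissible test is a convex combination of
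products $\prod_{S\in{\cal S}}g_S(x_S)$ with $|g_S|\le1$. Define
\begin{equation}
\label{e-phi}
\Phi(x_1,\ldots,x_h)=\frac1{|{\cal F}|}\sum_{F'\in{\cal F}}\,\prod_{e\in F'}G(x_e)-p^r\,.
\end{equation}
The next step is an inclusion--exclusion argument of the kind used in \cite{Sh,CFS}.

\begin{lemma}
\label{l-polar}
If $G$ satisfies ${\cal P}_{F,\alpha}(\delta)$, then $|\E[\Phi T]|\le C(\delta+1/n)$ for every
admissible $T$.
\end{lemma}
{\bf Proof:}\,
Let $s=|{\cal S}|$. Introduce a variable for each $\ell$-subset of $V$, and put
$$
P(\gamma)=\sum_\phi\Big(\prod_{e\in F}G(\phi(e))-p^r\Big)\prod_{S\in{\cal S}}\gamma_{\phi(S)}\,,
$$
where $\phi$ ranges over the injections $[h]\to V$. Then $P(\Gamma)=F[\Gamma]-p^rN(\Gamma)$.
By Lemma \ref{l-size}, $|P|\le C\delta n^h$ whenever all the variables lie in $[0,1]$.

Fix functions $g_S:V^S\to[0,1]$ for $S\in{\cal S}$, and a partition $V=V_1\cup\cdots\cup V_h$.
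For ${\cal S}'\subseteq{\cal S}$ define a weighting $\gamma^{{\cal S}'}$ as follows. A set
$\{x_i:i\in S\}$ with $S\in{\cal S}'$ and $x_i\in V_i$ receives weight $g_S(x_S)$, and all
other $\ell$-sets receive weight zero. Given $\phi$, let $\pi(i)$ be the index of the part
containing $\phi(i)$. In the sum
$$
\sum_{{\cal S}'\subseteq{\cal S}}(-1)^{s-|{\cal S}'|}P(\gamma^{{\cal S}'})
$$
the only injections that survive are those with $\{\pi(S):S\in{\cal S}\}={\cal S}$. Since
${\cal S}$ has no isolated vertices, such a $\pi$ is onto, and is therefore an automorphism of
${\cal S}$. Substituting $x_{\pi(i)}=\phi(i)$, we see that the sum equals
$$
|{\rm Aut}({\cal S})|\sum_{x\in V_1\times\cdots\times V_h}\Phi(x)\prod_{S\in{\cal S}}g_S(x_S)\,.
$$
This quantity is therefore $O(\delta n^h)$. Now place each vertex in a uniformly random part,
independently. Each tuple of distinct vertices is counted with probability $h^{-h}$, and there
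are only $O(n^{h-1})$ other tuples. Thus $|\E[\Phi\prod_Sg_S]|\le C(\delta+1/n)$. Splitting
each $g_S$ into positive and negative parts extends this to $[-1,1]$-valued functions, at the
cost of a factor $2^s$.
\endpf

Substitute $G=p+f$ in (\ref{e-phi}). With $\Delta=C(\delta+1/n)$ we obtain
\begin{equation}
\label{e-id}
\Phi=\sum_{D\in{\cal D}}c_Df^D,\qquad|\E[\Phi T]|\le\Delta\quad\mbox{for all admissible }T\,.
\end{equation}
Here ${\cal D}$ is a fixed family of nonempty $\ell$-linear subsets of ${\cal E}$, the
coefficients are fixed, and $c_e:=c_{\{e\}}>0$ for every $e\in{\cal E}$. Lemmas
\ref{l-root}--\ref{l-boot} use only these facts, together with the symmetry of $f$ and the
bound $|f|\le1$. We fix an edge $e_0\in{\cal E}$.

\begin{definition}[${\cal R}_j$]
For $0\le j\le k$, statement ${\cal R}_j$ says that for every $\epsilon>0$ there is a constant
$C_\epsilon$, independent of $G$, $n$ and $\delta$, such that
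\begin{equation}
\label{e-R}
|\E[f(x_{e_0})AT]|\le\epsilon\,\E|A|+C_\epsilon\Delta
\end{equation}
whenever $J\subseteq e_0$, $|J|\le j$, $A\in\T_J$, and $T\in\T_{e_0}$. Statement
${\cal R}_{-1}$ is vacuous.
\end{definition}

Since $f$ is symmetric, $e_0$ may be replaced here by any $k$-set of indices. We shall prove
${\cal R}_0,\ldots,{\cal R}_k$ in turn. The next lemma shows that ${\cal R}_{j-1}$ lets us
discard most terms of (\ref{e-id}). Let $\Phi_J$ be the sum of the terms $c_Df^D$ for which
{\em every} edge of $D$ contains $J$.

\begin{lemma}
\label{l-root}
Assume ${\cal R}_{j-1}$, and let $J\subseteq e_0$ with $|J|=j$. For every $\epsilon>0$, every
$A\in\T_J$, and every admissible $T$,
$$
|\E[\Phi_JAT]|\le\epsilon\,\E|A|+C_\epsilon\Delta\,.
$$
\end{lemma}
{\bf Proof:}\,
The test $AT$ is admissible, so $|\E[\Phi AT]|\le\Delta$. Consider $D\in{\cal D}$ having an
edge $e$ that does not contain $J$, and fix the variables outside $e$. Then $A$ becomes a
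member of $\T_{J\cap e}$, where $|J\cap e|<j$. By $(*)$, $Tf^{D\setminus\{e\}}$ becomes a
member of $\T_e$. Apply ${\cal R}_{j-1}$ with a parameter $\epsilon'$, and average over the
fixed variables. This gives $|\E[f^DAT]|\le\epsilon'\E|A|+C_{\epsilon'}\Delta$. Now take
$\epsilon'=\epsilon/\sum_D|c_D|$ and subtract all these terms from $\Phi$.
\endpf

Next we isolate a single edge from a sum of linear terms. Put
$L_J=\sum_{e\in{\cal E},\,e\supseteq J}c_ef(x_e)$.

\begin{lemma}
\label{l-linear}
There is a constant $C_0$, depending only on $k$ and the coefficients $c_e$, such that for all
$J\subseteq e_0$ and $A\in\T_J$,
$$
\max_{T\in\T_{e_0}}|\E[f(x_{e_0})AT]|\le C_0\max_{T\in\T_{e_0}}|\E[L_JAT]|\,.
$$
\end{lemma}
{\bf Proof:}\,
Let $\beta$ be the maximum on the right. For $J\subseteq I\subseteq e_0$ put
$m(I)=\max_{T\in\T_I}|\E[f(x_{e_0})AT]|$. Take $T\in\T_I$, and an edge $e\supseteq J$.

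If $e\supseteq I$, then $\E[f(x_e)AT]=\E[f(x_{e_0})AT]$ by the symmetry of $f$. Otherwise, let
$T'\in\T_{I\cap e}$ be the average of $T$ over the variables in $I\setminus e$. Then
$\E[f(x_e)AT]=\E[f(x_e)AT']=\E[f(x_{e_0})AT']$. All the $c_e$ are positive, so
$$
c_{e_0}m(I)\le\Big(\sum_{e\supseteq I}c_e\Big)m(I)\le
\beta+\sum_{e\supseteq J,\ e\not\supseteq I}c_e\,m(I\cap e)\,.
$$
In the last sum $J\subseteq I\cap e\subsetneq I$, and the sum is empty when $I=J$. Induction
on $|I|$ gives $m(e_0)\le C_0\beta$.
\endpf

\begin{lemma}
\label{l-boot}
If ${\cal R}_\ell$ holds, then $\|f\|\le C\Delta$.
\end{lemma}
{\bf Proof:}\,
Let $\ell<j\le k$ and $|J|=j$. In an $\ell$-linear $k$-graph at most one edge contains $J$, so
$\Phi_J=L_J$. Lemmas \ref{l-root} and \ref{l-linear} therefore show that ${\cal R}_{j-1}$
implies ${\cal R}_j$. Hence ${\cal R}_k$ holds.

Let $D\in{\cal D}$ have two distinct edges $e$ and $e'$, and let $T\in\T_{[h]}$. Define
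$$
A(x_e)=\E\big[Tf^{D\setminus\{e\}}\,\big|\,x_e\big]\,.
$$
By $(*)$ we have $A\in\T_e$. Moreover,
$$
\E|A|=\E\big[f(x_{e'})\cdot{\rm sgn}A(x_e)\cdot Tf^{D\setminus\{e,e'\}}\big]\le\|f\|\,.
$$
Indeed, once the variables outside $e'$ are fixed, ${\rm sgn}A$ depends on at most $\ell$
variables, so the entire factor multiplying $f(x_{e'})$ lies in $\T_{e'}$. Since
$\E[f^DT]=\E[f(x_e)A]$, statement ${\cal R}_k$ gives
\begin{equation}
\label{e-nonlinear}
\|f^D\|\le\epsilon\|f\|+C_\epsilon\Delta\qquad\mbox{whenever }|D|\ge2\,.
\end{equation}
Now apply Lemma \ref{l-linear} with $J=\emptyset$ and $A=1$. By (\ref{e-id}) and
(\ref{e-nonlinear}),
$$
\|f\|\le C_0\Delta+C_0\sum_{|D|\ge2}|c_D|\,\big(\epsilon\|f\|+C_\epsilon\Delta\big)\,.
$$
Choose $\epsilon=1/(2C_0\sum_D|c_D|)$ and rearrange.
\endpf

Statement ${\cal R}_k$ may be viewed as the dual form of an approximation of $f$ by a
uniformly small function, as in the dense model theorems discussed in \cite{Go}. What matters
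here is that its error term is linear in $\Delta$.

It remains to prove ${\cal R}_j$ for $j\le\ell$. In this range $A$ can be reduced to the
indicator of a set, and we can condition on that set. A qualitative argument then suffices,
provided that it is uniform over all sets. We need the following pointwise statement. Ramsey's
theorem is put to a related use in \cite{SY}.

\begin{lemma}
\label{l-point}
Let $1\le t\le m$. Let $Q$ be a nonconstant polynomial in variables $w_e$,
$e\in\binom{[m]}t$, such that $Q(p,\ldots,p)=0$ and all coefficients other than the constant
term are nonnegative. For every $\epsilon>0$ there is an $\eta>0$ with the following property.
Let $X,V$ be nonempty finite sets, and let $W:X\times V^t\to[0,1]$ be symmetric in its last
$t$ arguments. If
$$
\E_{z\in X,\;y\in V^m}\big|Q\big((W(z,y_e))_e\big)\big|\le\eta\,,
$$
then $\E|W-p|\le2\epsilon$.
\end{lemma}
{\bf Proof:}\,
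Take disjoint sets $B_1,\ldots,B_t$ of size $m$, with union $B$. The {\em type} of a
$t$-subset of $B$ is the vector $a=(a_1,\ldots,a_t)$ of the sizes of its intersections with
the $B_i$. Let $v=(v_a)$ assign a number in $[0,1]$ to each type. For an injection
$\psi:[m]\to B$, let $Q_\psi(v)$ be the value of $Q$ when each $w_e$ is set to the number
assigned to the type of $\psi(e)$.

We claim that if $Q_\psi(v)=0$ for all $\psi$, then $v_a=p$ for all $a$. We use induction on
$a_2+\cdots+a_t$. Choose a variable $w_{e^*}$ that occurs in $Q$. Let $\psi$ map $e^*$ onto a
set of type $a$, and map the rest of $[m]$ into $B_1$. Every $\psi(e)$ then has either type
$a$, or an earlier type, whose value is $p$. Thus $Q_\psi(v)$ is a polynomial in $v_a$ that
vanishes at $p$. It is strictly increasing on $[0,1]$, since $p>0$ and $w_{e^*}$ occurs in
$Q$. This proves the claim.

By compactness there is a $\kappa>0$ such that
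\begin{equation}
\label{e-kappa}
|v_{(1,\ldots,1)}-p|\ge\epsilon\quad\mbox{implies}\quad\max_\psi|Q_\psi(v)|\ge2\kappa\,.
\end{equation}
Choose $\gamma>0$ so that, within the unit cube, changing each variable by at most $\gamma$
changes $Q$ by at most $\kappa$. Divide $[0,1]$ into intervals of length at most $\gamma$, and
apply the product Ramsey theorem \cite{GRS} once for each type. We obtain an integer $R$ with
the following property. If $I_1,\ldots,I_t$ are disjoint sets of size $R$, and each $t$-subset
of their union $I$ has a value in $[0,1]$, then there are $m$-sets $B_i\subseteq I_i$ on whose
union any two $t$-sets of the same type have values within $\gamma$.

Suppose that $\Pr(|W-p|\ge\epsilon)\ge\epsilon$. Choose $z\in X$ and $y\in V^I$ uniformly at
random, and give each $t$-set $e\subseteq I$ the value $W(z,y_e)$. Apply Jensen's inequality
once for each $I_i$ and once for $z$. It follows that, with probability at least
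$\epsilon^{R^t}$, all the $R^t$ sets of type $(1,\ldots,1)$ have values at distance at least
$\epsilon$ from $p$. When this happens, pass to the sets $B_i$, and let $v_a$ be the value of
any one $t$-set of type $a$ in their union. By (\ref{e-kappa}), some injection $\psi:[m]\to I$
has $|Q((W(z,y_{\psi(e)}))_e)|\ge\kappa$. Summing over all injections and taking expectations
gives $(tR)^m\eta\ge\kappa\epsilon^{R^t}$, which is false for small enough $\eta$. Hence
$\Pr(|W-p|\ge\epsilon)<\epsilon$, and the lemma follows.
\endpf

\begin{lemma}
\label{l-low}
For $0\le j\le\ell$, statement ${\cal R}_{j-1}$ implies ${\cal R}_j$.
\end{lemma}
{\bf Proof:}\,
Fix $J\subseteq e_0$ with $|J|=j$. For a nonempty $X\subseteq V^J$, let $\E_X$ denote
expectation conditional on $x_J\in X$. (If $j=0$, then $X$ is a single point.) For a function
$g$ on $\Omega=X\times V^{e_0\setminus J}$ put $\|g\|_X=\max_{T\in\T_{e_0}}|\E_X[gT]|$. We
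first show that for every $\epsilon>0$ there is a $\rho>0$, independent of $X$ and $G$, such
that
\begin{equation}
\label{e-qual}
\mbox{if }\,|\E_X[\Phi_JT]|\le\rho\,\mbox{ for all admissible }T,\mbox{ then }\,
\|f\|_X\le\epsilon\,.
\end{equation}

Let $Q$ be the polynomial obtained from (\ref{e-phi}) by replacing $G(x_e)$ with a variable
$w_{e\setminus J}$ if $e\supseteq J$, and with $p$ otherwise. It satisfies the assumptions of
Lemma \ref{l-point}, with $t=k-j$ and $m=h-j$. If a function $W$ on $\Omega$ is symmetric in
the coordinates outside $J$, write $Q(W)$ for the result of substituting
$w_{e\setminus J}=W(x_J,x_{e\setminus J})$. Then $\Phi_J=Q(G)$.

We use the standard two-scale energy increment argument (see \cite{Tao}). A {\em cylinder} is
a subset of $\Omega$ defined by a condition on at most $\ell$ of the $k$ coordinates. A {\em
system} is a family of cylinders that is invariant under permutations of the coordinates
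outside $J$. For a system ${\cal B}$, let $G_{\cal B}$ be the conditional expectation of $G$
with respect to the partition of $\Omega$ generated by ${\cal B}$. It takes values in $[0,1]$
and is symmetric in the coordinates outside $J$.

Suppose that $\|G-G_{\cal B}\|_X>\theta$. This norm is attained at a simple test whose factors
take values $\pm1$. Adding the level sets of these factors, together with their images under
the permutations, makes the test measurable. This requires at most $2^kk!$ new cylinders, and
by the Cauchy--Schwarz inequality it raises $\E_X[G_{\cal B}^2]$ by at least $\theta^2$. Hence
every system ${\cal B}$ extends, by at most $2^kk!/\theta^2$ cylinders, to a system
${\cal B}'$ with $\|G-G_{{\cal B}'}\|_X\le\theta$.

Let $\eta>0$ and put $\theta(b)=\eta2^{-b\binom hk}$. Start with the empty system and extend
it repeatedly, each time using $\theta=\theta(b)$, where $b$ is the current number of
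cylinders. Among the first $\lceil\eta^{-2}\rceil$ extensions there is one that raises
$\E_X[G_{\cal B}^2]$ by at most $\eta^2$. We thus obtain $W=G_{\cal B}$ and
$W'=G_{{\cal B}'}$ with
$$
|{\cal B}|=b\le b_0(\eta),\qquad\E_X|W-W'|\le\eta,\qquad\|G-W'\|_X\le\theta(b)\,,
$$
where $b_0(\eta)$ is independent of $X$ and $G$. Put $\rho=\theta(b_0(\eta))$, and assume the
hypothesis of (\ref{e-qual}).

In each product occurring in $Q(G)$, replace $G$ by $W'$ one edge at a time. The members of
${\cal F}$ are $\ell$-linear, so the argument of $(*)$ shows that each replacement changes the
expectation against a test by at most $\|G-W'\|_X$. The variables that are fixed in this
argument lie outside $J$, so the conditioning does not affect them. Thus
$$
|\E_X[Q(W')T]|\le\rho+r\theta(b)\le(r+1)\theta(b)\qquad\mbox{for all admissible }T\,.
$$
Partition $X\times V^{[h]\setminus J}$ by recording, for each $e\in{\cal E}$ containing $J$,
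the cell of ${\cal B}$ that contains $x_e$. Here $e\setminus J$ is identified with
$e_0\setminus J$ in any fixed way. There are at most $2^{b\binom hk}$ parts. Their indicators
are admissible tests, and $Q(W)$ is constant on each of them. Also
$\E_X|Q(W)-Q(W')|\le r\eta$. Summing over the parts gives
$$
\E_X|Q(W)|\le r\eta+2^{b\binom hk}(r+1)\theta(b)=(2r+1)\eta\,.
$$
Choose $\eta\le\epsilon/4$ so small that Lemma \ref{l-point} gives $\E_X|W-p|\le\epsilon/2$.
Then $\|f\|_X\le\theta(b)+\eta+\epsilon/2\le\epsilon$, which proves (\ref{e-qual}).

We now prove (\ref{e-R}). Let $A=1_X$ and $\mu=\E A$. By Lemma \ref{l-root}, there is a
constant $C'$, depending on $\rho$, such that $|\E[\Phi_J1_XT]|\le\rho\mu/2+C'\Delta$ for all
admissible $T$. If $\mu>2C'\Delta/\rho$, then (\ref{e-qual}) applies, and
$|\E[f1_XT]|\le\epsilon\mu$ for all $T\in\T_{e_0}$. Otherwise
$|\E[f1_XT]|\le\mu\le2C'\Delta/\rho$. So (\ref{e-R}) holds for indicators. A general
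$A:V^J\to[-1,1]$ can be written as
\begin{equation}
\label{e-layer}
A=\int_0^1\big(1_{\{A>u\}}-1_{\{A<-u\}}\big)\,du\,.
\end{equation}
Integrating the bound for indicators proves (\ref{e-R}) for $A$, with $C_\epsilon$ doubled.
\endpf

\noindent
{\bf Proof of Lemma \ref{l-main}:}\,
Lemma \ref{l-polar} gives (\ref{e-id}) with $\Delta=C(\delta+1/n)$. Lemma \ref{l-low}, applied
for $j=0,\ldots,\ell$, gives ${\cal R}_\ell$. Lemma \ref{l-boot} then gives
$\|f\|\le C(\delta+1/n)$.
\endpf

\section{Proof of the induced result}

We now prove Theorem \ref{t-ind}. Here $k=2$ and $\ell=1$, and constants depend on $H$, $p$
and $\alpha$. Put $\sigma=\delta+1/n$. We may assume that $n$ is large and that $\sigma\le1$.
Let $q$ be an element of $Z$ nearest to $\E[G]$, and put $f=G-q$. Since $p\ne r/\binom h2$, we
have $b'(q)\ne0$.

Lemma \ref{l-size}, applied to $P(U)=H^*[U]-b(p)(|U|)_h$, gives
\begin{equation}
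\label{e-all}
|H^*[U]-b(p)|U|^h|\le C_1\sigma n^h\qquad\mbox{for all }U\subseteq V\,.
\end{equation}
The proof of Lemma \ref{l-polar} applies unchanged to this polynomial. It gives
$\|\Phi\|\le C\sigma$, where now
$$
\Phi=\frac1{h!}\sum_{\pi\in S_h}\ \prod_{e\in\pi(H)}G(x_e)\prod_{e\notin\pi(H)}(1-G(x_e))-b(p)\,.
$$
Substitute $G=q+f$. The constant term vanishes and, by symmetry, each $f(x_e)$ has coefficient
$b'(q)/\binom h2$. All graphs are $1$-linear. Hence, after changing the sign of $\Phi$ if
necessary, (\ref{e-id}) holds with ${\cal E}=\binom{[h]}2$ and $\Delta=C\sigma^{1/h}$. By
Lemma \ref{l-boot}, it suffices to verify ${\cal R}_1$ for this $\Delta$.

Let $\epsilon>0$. If $|Z|=2$, assume that $6\epsilon$ is less than the distance between the
two elements of $Z$. Since $H$ is induced-forcing at $p$, (\ref{e-norm}) lets us choose
$\delta_0$ and $n_0$ so that the conclusion in that definition holds with $\|\cdot\|$ in place
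of $\disc_1$. Put
$$
u=\max\{n_0,(C_1/\delta_0)^{1/h}\}\,\sigma^{1/h}n\,.
$$
If $|U|\ge u$, then $|U|\ge n_0$ and $C_1\sigma n^h\le\delta_0|U|^h$. By (\ref{e-all}), applied
to the subsets of $U$, there is a $q_U\in Z$ such that
\begin{equation}
\label{e-local}
\Big|\sum_{x,y\in U}(G(x,y)-q_U)g_1(x)g_2(y)\Big|\le\epsilon|U|^2
\qquad\mbox{whenever }|g_1|,|g_2|\le1\,.
\end{equation}
If $U\subseteq U'$ and $|U'|\le2|U|$, then taking $g_1=g_2=1_U$ for both sets gives
$|q_U-q_{U'}|\le5\epsilon$, so $q_U=q_{U'}$. Enlarging $U$ repeatedly, we find that
$q_U=q_V=q$ whenever $|U|\ge u$.

Let $X\subseteq V$ and $T=g_1(x)g_2(y)$. If $|X|\ge u$, partition $V$ into at most $2n/|X|$
sets $Y$ of size at most $|X|$. Apply (\ref{e-local}) to each $U=X\cup Y$, with the functions
$g_11_X$ and $g_21_Y$. Summing gives $|\E[f(x,y)1_X(x)T]|\le8\epsilon|X|/n$. If $|X|<u$, the
same expectation is at most $u/n\le C_\epsilon\Delta$ in absolute value. Convexity in $T$ and
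(\ref{e-layer}) now give ${\cal R}_1$. This proves the upper bound.

Finally, let $H$ be $d$-regular with $0<d<h-1$. Then $Z=\{p,\bar p\}$ with $\bar p\ne p$.
Since $b(x)=(x^d(1-x)^{h-1-d})^{h/2}$, we have
$$
\bar p^{\,d}(1-\bar p)^{h-1-d}=p^d(1-p)^{h-1-d}\,.
$$
Fix a small $\xi>0$ and a set $X$ of $\lfloor\xi n\rfloor$ vertices. Choose edges
independently, with probability $\bar p$ between $X$ and $V\setminus X$, and with probability
$p$ elsewhere. An injection with at most one vertex in $X$ is an induced copy of $H$ with
probability exactly $b(p)$. Thus, for large $n$, the expectation of each $H^*[U]$ is within
$O(\xi^2n^h)$ of $b(p)|U|^h$. Changing one pair changes $H^*[U]$ by $O(n^{h-2})$, so by
Azuma's inequality a further deviation of $\xi^2n^h$ has probability
$\exp(-\Omega(\xi^4n^2))$. Hence, with high probability, all $2^n$ sets $U$ satisfy the
hypothesis with $\delta=O(\xi^2)$. On the other hand, with high probability the total number
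of edges shows that $\disc_1(G,q)=\Omega(\xi)$ for both $q\in Z$. Letting $n\to\infty$ and
then $\xi\to0$ rules out every exponent larger than $1/2$.
\endpf

\end{document}
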